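\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{{\mathbb{S}^{N-1}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Multi-bump structure of all positive solutions]
{The multi-bump structure of all positive solutions for nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the positive solutions $u\in H^1(\R^N)$ of $-\Delta u+V(y)u=u^p$, where $N\ge2$ and $p$ is subcritical. We estimate the distance from an arbitrary solution to a sum of ground states, with a constant independent of the energy and of the number of bumps. It follows that if $V\to1$ and $y\cdot\nabla V\to0$, or if $V-1=o(|y|^{-1})$, then every solution of large energy is a sum of $k$ ground states, up to an error of energy $o(k)$. In neither condition can $o$ be replaced by $O$. If $\nabla V$ is integrable, the description holds uniformly outside a ball that does not depend on the solution. No symmetry is assumed.
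\end{abstract}

\maketitle

\section{Introduction}

This paper is about the problem
\begin{equation}\label{eq}
-\Delta u+V(y)u=u^p,\quad u>0\ \text{ in }\R^N,\qquad u\in H^1(\R^N).
\end{equation}
Here $N\ge2$, $p>1$, $(N-2)p<N+2$, and $V$ is continuous with
\begin{equation}\label{Lambda}
\Lambda^{-1}\le V\le\Lambda
\end{equation}
for some $\Lambda>1$. The energy is
\[
I(u)=\frac12\int_{\R^N}\bigl(|\nabla u|^2+Vu^2\bigr)-\frac1{p+1}\int_{\R^N}u^{p+1}.
\]
When $V\to1$ at infinity, the limit equation is
\begin{equation}\label{limit}
-\Delta v+v=v^p\quad\text{in }\R^N .
\end{equation}
By \cite{GNN,K}, its positive solutions that tend to zero are the translates $U_x=U(\cdot-x)$ of one radial function $U$. It satisfies $U'<0$, $|U'|\le CU$ and
\begin{equation}\label{decay}
U(y)\asymp(1+|y|)^{-\frac{N-1}2}e^{-|y|}.
\end{equation}
The kernel of $-\Delta+1-pU^{p-1}$ in $H^1(\R^N)$ is spanned by the first derivatives of $U$. We write $A=(\frac12-\frac1{p+1})\int U^{p+1}$ for the energy of $U$.

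Many solutions of \eqref{eq} have been constructed near sums $\sum_{j=1}^kU_{x_j}$ with $k$ large. Wei and Yan \cite{WY} placed the points $x_j$ on a circle, for radial potentials with
\begin{equation}\label{WY}
V(y)=1+a|y|^{-\alpha}+O(|y|^{-\alpha-\gamma}),\qquad a,\gamma>0,
\end{equation}
and $\alpha>1$. Under stronger assumptions, Guo, Musso, Peng and Yan \cite{GMPY} proved that these solutions are non-degenerate in their symmetry class, and attached a second circle of bumps when $N\ge4$. Non-symmetric potentials were treated in \cite{CPS,AW,DWY,HLWW}. Zhang \cite{Z} recently obtained infinitely many solutions for every potential \eqref{WY} with $\alpha>0$ and $\alpha+\gamma\ge1$.

We consider the converse question: \emph{does every solution of \eqref{eq} have this form?} For bounded energy, the answer is the classical splitting theorem \cite{L,BC,BL}.

\medskip
\noindent{\bf Theorem A.} {\it Suppose that $V\to1$ at infinity, and let $u_n$ be solutions of \eqref{eq} with $\sup_nI(u_n)<\infty$. Along a subsequence,
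\[
u_n=u_0+\sum_{j=1}^kU_{x_{j,n}}+o(1)\quad\text{in }H^1(\R^N),
\]
where $u_0$ is zero or a solution, $|x_{j,n}|\to\infty$, and $|x_{i,n}-x_{j,n}|\to\infty$ for $i\ne j$.}
\medskip

Theorem A does not apply as $k\to\infty$, which is the regime of the constructions above. Without an energy bound, a limit of translates of $u_n$ is only known to be a bounded solution of \eqref{limit}. These solutions include the constant $1$, the ground states of lower dimension, Dancer's periodic solutions \cite{D}, and the solutions with several ends of \cite{M,DKPW}. Such profiles do occur in solutions of \eqref{eq}, for instance in the spherical layers of \cite{AMN}. Thus they cannot be excluded by a local argument.

The quantitative results that we know address other situations. The sharp estimates of \cite{CFL} hold near a sum of a fixed number of ground states. The balancing law of \cite{LL} assumes a multi-bump structure. The paper \cite{CCG} concerns approximate symmetry about a single point.

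Our main result needs neither an energy bound nor closeness to a multi-bump function. Let $de$ be the uniform probability measure on $\Sp$, put $t_-=\max(-t,0)$, and define
\[
V_e^*(y)=\sup_{s\in\R}|V(y+se)-1|,\qquad V^*(y)=\int_\Sp V^*_e(y)\,de .
\]
Then $|V-1|\le V^*$. Since $N\ge2$, we have $V^*\to0$ at infinity whenever $V\to1$. We fix any splitting
\begin{equation}\label{split}
V=V_1+V_2,\qquad V_1\in C^1(\R^N),\quad V_1,\nabla V_1\in L^\infty(\R^N).
\end{equation}

\begin{theorem}\label{th1}
There is a constant $C=C(N,p,\Lambda)$ with the following property. To every solution $u$ of \eqref{eq} one can assign distinct points $x_1,\dots,x_k$, with $k\ge0$, such that
\[
\mathcal D(u):=\Bigl\|u-\sum_{j=1}^kU_{x_j}\Bigr\|_{H^1}^2+\sum_{i\ne j}|x_i-x_j|\,U(x_i-x_j)+|I(u)-kA|
\]
satisfies
\begin{equation}\label{main}
\mathcal D(u)\le C\int_{\R^N}\Bigl(V^*+(y\cdot\nabla V_1)_-+(1+|y|)|V_2|\Bigr)u^2 .
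\end{equation}
\end{theorem}

For $V\equiv1$ the right side vanishes, so $u$ is a single translate of $U$. In this sense \eqref{main} is a quantitative Gidas--Ni--Nirenberg theorem which allows any number of bumps. In the next two theorems, $k$ and $x_j$ are those of Theorem~\ref{th1}.

\begin{theorem}\label{th2}
Suppose that, as $|y|\to\infty$,
\begin{equation}\label{H}
V(y)\to1,\qquad (y\cdot\nabla V_1(y))_-\to0,\qquad |y|V_2(y)\to0 .
\end{equation}
Then every sequence of solutions with $I(u_n)\to\infty$ satisfies $k_n\to\infty$ and $\mathcal D(u_n)=o(k_n)$. In particular $I(u_n)=k_nA+o(k_n)$.

If $V\in C^1$ and $|V-1|+|y||\nabla V|=O(|y|^{-\alpha})$, with $\alpha>0$ and $\alpha\ne N-1,N$, then all solutions satisfy
\[
\mathcal D(u)\le C_V(1+k)^{\max(1-\alpha/N,\,0)} .
\]
\end{theorem}

Condition \eqref{H} holds for every potential \eqref{WY} with $\alpha>0$ and $\alpha+\gamma>1$, radial or not. When $\nabla V$ is integrable, no exceptional region remains outside a fixed ball.

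\begin{theorem}\label{th3}
Let $V\in C^1(\R^N)$ and $\eta>0$.

{\rm(i)} If $V\to1$ and $\nabla V\in L^1(\R^N)$, there is $R=R(V,\eta)$ such that every solution of \eqref{eq} satisfies
\begin{equation}\label{unif}
\sup_{|y|\ge R}\Bigl|u-\sum_{j=1}^kU_{x_j}\Bigr|\le\eta,\qquad
|x_i-x_j|\ge\frac1\eta\quad\text{if } i\ne j,\ |x_j|\ge R .
\end{equation}

{\rm(ii)} There is $\delta=\delta(N,p,\Lambda,\eta)>0$ such that, if $\|V-1\|_{L^\infty}+\|\nabla V\|_{L^1}\le\delta$, then every solution satisfies \eqref{unif} with $R=0$.
\end{theorem}

Part (i) covers $|\nabla V|=O(|y|^{-\alpha-1})$ with $\alpha>N-1$. In the plane this is the range of $\alpha$ in \cite{WY}, and for $N=2,3$ it contains the range in \cite{GMPY}. The last theorem shows that the hypotheses cannot be relaxed much. Let $w$ be the even positive solution in $H^1(\R)$ of $-w''+w=w^p$.

\begin{theorem}\label{th4}
There is a smooth positive radial $V$ with $|V-1|+|\nabla V|=O(|y|^{-1})$ and $\nabla V\in L^q(\R^N)$ for all $q>N-1$, for which \eqref{eq} has solutions $u_n$ with
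\[
\|u_n-w(|y|-2^n)\|_{L^\infty}\to0 .
\]
The conclusions of Theorem~\ref{th2} and Theorem~\ref{th3}{\rm(i)} fail for these solutions.
\end{theorem}

So neither of the last two conditions in \eqref{H} can be weakened to boundedness. For $N=2$, the space $L^1$ in Theorem~\ref{th3} cannot be replaced by any $L^q$ with $q>1$. We do not decide the range $1<q\le N-1$ for $N\ge3$, and we do not classify the possible positions of the bumps.

The proofs rest on the following construction. Given a hyperplane, take the largest function below $u$ that is symmetric about it and does not increase away from it. This function is a supersolution. Its Pohozaev identity expresses the flux of $u$ through the hyperplane as the mass of a nonnegative measure, up to an error due to $V$. The integral of the flux over all hyperplanes is given by the usual Pohozaev identity. Where the measures are small, we show that $u$ is close to $0$, to $1$, or to a translate of $U$. The constant $1$ is then excluded because it has positive flux.

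The flux is the Hamiltonian of Gui \cite{G}. Wei and Yang \cite{WYa} determined its sign for \eqref{limit} with $N=2$, $p=3$, for solutions decaying in one direction. Our supersolution is a local substitute for Brock's continuous Steiner symmetrization \cite{B}, and the reflection law \eqref{refl} is his local symmetry condition. A quantitative form of his method for a different problem is in \cite{Y}. The linear estimate in Section~4 is of the kind used in \cite{AW}.

Section~2 contains the flux identity, and Section~3 the classification of the limit profiles. Theorem~\ref{th1} is proved in Section~4, Theorems~\ref{th3} and~\ref{th2} in Section~5, and Theorem~\ref{th4} in Section~6.

\section{The flux through a hyperplane}

Unless stated otherwise, constants depend only on $N,p,\Lambda$. Every solution of \eqref{eq} decays exponentially, at a rate that we use only to justify integrations by parts. Rescaling at a maximum point and using the Liouville theorem of \cite{GS} gives a uniform bound. The Harnack inequality and elliptic estimates then give
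\begin{equation}\label{apriori}
\|u\|_{C^{1,1/2}(\R^N)}\le C,\qquad |\nabla u|\le Cu .
\end{equation}
Put $G(t)=\frac12t^2-\frac1{p+1}t^{p+1}$ and
\[
T_e=\tfrac12|\nabla u|^2-(\partial_eu)^2+G(u),\qquad
T=N\int_\Sp T_e\,de=\tfrac{N-2}2|\nabla u|^2+NG(u).
\]
Multiplying \eqref{eq} by $y\cdot\nabla u$, we get
\[
\int_{\R^N}T=\int_{\R^N}(V-1)u\,y\cdot\nabla u
=-\frac12\int_{\R^N}\bigl(N(V_1-1)+y\cdot\nabla V_1\bigr)u^2+\int_{\R^N}V_2u\,y\cdot\nabla u .
\]
Hence
\begin{equation}\label{poho}
\int_{\R^N}T\le CE_0,\qquad E_0:=\int_{\R^N}\Bigl(|V-1|+(y\cdot\nabla V_1)_-+(1+|y|)|V_2|\Bigr)u^2 .
\end{equation}
We denote the integral in \eqref{main} by $E$. Thus $E_0\le E$.

Fix $e\in\Sp$ and $\lambda\in\R$. Let $H=\{y\cdot e=\lambda\}$ and $\Sigma=\{y\cdot e>\lambda\}$. We write $(s,z)$ for the point $z+se$, where $z\in H$. For $r\ge0$ define
\[
M(r,z)=\min_{|s|\le r}u(s,z),\qquad \overline V(r,z)=\max_{|s|\le r}V(s,z).
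\]
For $P\in\R^N$ let $Z(P)=(P\cdot e)P-\frac12|P|^2e$.

\begin{lemma}\label{lem-flux}
The distribution
\[
\nu_{e,\lambda}=\dv Z(\nabla M)-(\overline VM-M^p)M_r
\]
is a finite nonnegative measure on $\Sigma$. For every Lipschitz function $\psi:H\to[0,1]$,
\begin{equation}\label{flux}
\int_\Sigma\psi(z)\,d\nu_{e,\lambda}=\int_H\psi T_e-\int_\Sigma M_r\nabla_zM\cdot\nabla\psi+\int_\Sigma\psi\,(\overline V-1)M|M_r| .
\end{equation}
In particular,
\begin{equation}\label{flux2}
\Bigl|\int_\Sigma\psi(z)\,d\nu_{e,\lambda}-\int_H\psi T_e\Bigr|\le C\int_H\bigl(|\nabla\psi|+\psi V_e^*\bigr)u^2 .
\end{equation}
\end{lemma}

\begin{proof}
In a slab $h_0/2<r<h_0$ we have
\[
M(r,z)=\min_{0\le h\le h_0}\ \min_\pm u\bigl(\pm(r-h),z\bigr),
\]
and $|r-h|\le r$ for all these $h$. Each function $v(r,z)=u(\pm(r-h),z)$ therefore satisfies $\Delta v\le\overline Vv-v^p$ in the slab. By Kato's inequality, so does the minimum of finitely many of them. Passing to a uniform limit, we get
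\begin{equation}\label{super}
\Delta M\le\overline VM-M^p\quad\text{in }\mathcal D'(\Sigma).
\end{equation}
The function $M$ is Lipschitz and $M_r\le0$. At a point of differentiability it is touched from above by one of the functions $v$. So there is $|s_0|\le r$ with
\begin{equation}\label{gradM}
M(r,z)=u(s_0,z),\qquad \nabla M(r,z)=\bigl(\pm u_s(s_0,z),\nabla_zu(s_0,z)\bigr).
\end{equation}
By \eqref{apriori}, $|\nabla M|\le CM\le Cu$ almost everywhere in $\Sigma$.

Let a superscript $\delta$ denote mollification. Since $M^\delta_r\le0$, \eqref{super} gives
\[
\dv Z(\nabla M^\delta)=M^\delta_r\,\Delta M^\delta\ge M^\delta_r\,(\overline VM-M^p)^\delta .
\]
As $\nabla M^\delta\to\nabla M$ in $L^2_{\rm loc}$, we conclude that $\nu_{e,\lambda}\ge0$.

Now test $\nu_{e,\lambda}$ with $\psi(z)\min\{1,(r/\delta-1)_+\}$ and let $\delta\to0$. By \eqref{gradM}, the derivative of the second factor produces $\int_H\psi(\frac12|\nabla u|^2-u_s^2)$. Also
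\[
\int_0^\infty(M-M^p)|M_r|\,dr=G(u(0,z)).
\]
This proves \eqref{flux}. Finally, \eqref{flux2} follows from $|\nabla_zM|\le CM$, $|\overline V-1|\le V_e^*$ and $\int_0^\infty M|M_r|\,dr=\frac12u(0,z)^2$.
\end{proof}

We extend $\nu_{e,\lambda}$ by zero to $\R^N$ and write $\|\nu_{e,\lambda}\|$ for its mass. Taking $\psi=1$ in \eqref{flux2} and using \eqref{poho}, we obtain
\begin{equation}\label{total}
\int_\Sp\int_\R\|\nu_{e,\lambda}\|\,d\lambda\,de\le CE .
\end{equation}

\section{The limit profiles}

For $R>0$ define
\[
\vartheta_R(u,x)=\int_\Sp\int_{|\lambda-x\cdot e|<R}\nu_{e,\lambda}(B_R(x))\,d\lambda\,de+\int_{B_R(x)}|V-1|u^2 .
\]
This quantity increases with $R$. It is unchanged when $u$, $V$ and $x$ are translated together.

\begin{lemma}\label{lem-rigid}
Let $u_n$ solve \eqref{eq} with potentials $V_n$ satisfying \eqref{Lambda}. Suppose that $u_n\to v$ in $C^1_{\rm loc}$ and that $\vartheta_R(u_n,0)\to0$ for every $R$. Then $v\equiv0$, or $v\equiv1$, or $v=U_\xi$ for some $\xi$.
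\end{lemma}

\begin{proof}
Since $(V_n-1)u_n\to0$ in $L^2_{\rm loc}$, the function $v\ge0$ is a bounded solution of \eqref{limit}. Assume that it is not constant. Then it is positive and smooth. After passing to a subsequence, we have for almost every $(e,\lambda)$
\begin{equation}\label{ae}
\nu^n_{e,\lambda}(B_R)\to0\quad\text{for all }R .
\end{equation}
We use twice the fact that $-\Delta f\ge\frac{p-1}2f$ has no positive solution in a sufficiently large ball.

\emph{Step 1. There are $x_0$ and $e_0\in\Sp$ with}
\begin{equation}\label{max}
\partial_{e_0}v(x_0)=0,\qquad\partial^2_{e_0}v(x_0)<0 .
\end{equation}
Some translates of $v$ converge in $C^2_{\rm loc}$ to a solution $\hat v$ with $\hat v(0)=\max\hat v=\sup v$. The equation gives $\hat v(0)\ge1$. If equality holds, the strong maximum principle gives $\hat v\equiv1$ and $v<1$. Then $f=1-v$ satisfies $-\Delta f\ge\frac{p-1}2f$ on arbitrarily large balls, which is impossible. Hence $\Delta\hat v(0)<0$. So $\hat v$ has a non-degenerate maximum along some line, and by $C^2$ convergence $v$ has a non-degenerate local maximum along some line.

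\emph{Step 2. A reflection law.} Take any pair $x_0,e_0$ satisfying \eqref{max}. Choose a ball $B$ about $x_0$ and a neighbourhood $O$ of $e_0$ in $\Sp$ such that $\partial_e^2v<0$ in $B$ for $e\in O$. We claim that if $a\ne b$ lie in $B$, $v(a)=v(b)$ and $e=\frac{b-a}{|b-a|}\in O$, then
\begin{equation}\label{refl}
\nabla v(b)=\nabla v(a)-2\,\partial_ev(a)\,e .
\end{equation}

Let $H=\{y\cdot e=\lambda\}$ be the bisector of $a$ and $b$. A tilde will denote composition with the reflection in $H$. If \eqref{refl} fails, then $b$ is a regular zero of $v-\tilde v$. Such a zero persists when $(e,\lambda)$ is moved slightly. We may therefore assume that \eqref{ae} holds for $(e,\lambda)$.

By strict concavity, $v>v(a)$ on the open segment from $a$ to $b$, and $\partial_ev(a)>0>\partial_ev(b)$. For large $n$, the minimum of $u_n$ over any nearby parallel segment is thus attained at an endpoint. This means that $M_n=\min(u_n,\tilde u_n)$ in a fixed neighbourhood of $b$. There $\nabla M_n$ converges boundedly to the gradient of $M=\min(v,\tilde v)$, off the hypersurface $\{v=\tilde v\}$. The last term in the definition of $\nu^n_{e,\lambda}$ is uniformly bounded. So \eqref{ae} shows that $\dv Z(\nabla M)$ is a bounded function near $b$.

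On the hypersurface, $\nabla v-\nabla\tilde v=\beta\mathbf n$ with $\mathbf n$ a unit normal and $\beta\ne0$. A direct computation gives
\[
\bigl(Z(\nabla v)-Z(\nabla\tilde v)\bigr)\cdot\mathbf n=\frac\beta2\bigl(\partial_ev+\partial_e\tilde v\bigr).
\]
Both derivatives on the right are negative near $b$. The normal component of $Z(\nabla M)$ therefore jumps, a contradiction. This proves \eqref{refl}.

\emph{Step 3. The function $v$ is radial.} By \eqref{max}, there is a pair $a_0,b_0$ as in Step~2 with direction $e_0$. For $e$ near $e_0$, the implicit function theorem gives such a pair $a_0,b(e)$ with direction $e$, depending smoothly on $e$. Put $m(e)=\frac12(a_0+b(e))\cdot e$.

Fix $e$. Near $a_0$ and $b(e)$, solve $v(s,z)=t$ for $s=s^-(t,z)$ and $s=s^+(t,z)$ respectively. Then $\partial_ts^\pm=1/v_s$ and $\nabla_zs^\pm=-\nabla_zv/v_s$. By \eqref{refl}, $s^-+s^+$ is constant. So $v$ agrees on an open set with its reflection in $\{y\cdot e=m(e)\}$. By unique continuation,
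\begin{equation}\label{sym}
v\bigl(y-2(y\cdot e-m(e))e\bigr)=v(y)\quad\text{for all }y\in\R^N .
\end{equation}
Move the origin to $\xi=m(e_0)e_0+\nabla_\Sp m(e_0)$. Then $m$ and its differential vanish at $e_0$. Differentiating \eqref{sym} at $e_0$ in a direction $\tau\perp e_0$, and reflecting $y$, we find
\[
(y\cdot\tau)\,\partial_{e_0}v(y)=(y\cdot e_0)\,\partial_\tau v(y).
\]
Thus $\nabla v(y)$ is parallel to $y$, and $v$ is radial about $\xi$.

\emph{Step 4.} A nonconstant function on $\R^N$, $N\ge2$, is radial about at most one point. So $\xi$ does not depend on our choices. The hyperplane through $\xi$ normal to $e_0$ contains the midpoint of $a_0$ and $b_0$, and $B$ may be arbitrarily small. Hence $(x_0-\xi)\cdot e_0=0$ for every pair satisfying \eqref{max}.

It follows that the profile $v(r)$ has no point $r>0$ with $v'=0$ and $v''<0$. By uniqueness for the radial equation, it has no point with $v'=v''=0$ either. So $v$ is strictly monotone for large $r$, and its limit is $0$ or $1$. If the limit were $1$, then $f=|v-1|$ would satisfy $-\Delta f\ge\frac{p-1}2f$ outside a ball, which is impossible. Therefore $v\to0$ and $v=U_\xi$.
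\end{proof}

For $\varepsilon>0$, let
\[
\mathcal R_\varepsilon=\bigl\{x:\ \|u-U_\xi\|_{C(\overline B_{1/\varepsilon}(x))}<\varepsilon\text{ for some }\xi\bigr\},\qquad
\mathcal C_\varepsilon=\bigl\{x:\ \|u-1\|_{C^1(\overline B_1(x))}<\varepsilon\bigr\}.
\]
Both sets are open. As $\xi$ may be far from $x$, the set $\mathcal R_\varepsilon$ includes the points around which $u$ is small. We always take $\varepsilon$ so small that $\mathcal R_\varepsilon\cap\mathcal C_\varepsilon=\emptyset$ and $T\ge G(1)>0$ on $\mathcal C_\varepsilon$. Put
\[
\mathcal B_\varepsilon=\R^N\setminus\mathcal R_\varepsilon,\qquad \mathcal B'_\varepsilon=\mathcal B_\varepsilon\setminus\mathcal C_\varepsilon .
\]

\begin{proposition}\label{prop-bad}
There is $C_\varepsilon=C(N,p,\Lambda,\varepsilon)$ such that for all $\ell\ge C_\varepsilon$,
\begin{equation}\label{badloc}
|\mathcal B_\varepsilon\cap B_\ell|\le C_\varepsilon K_\ell,\qquad
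K_\ell:=\int_\Sp\int_{-3\ell}^{3\ell}\|\nu_{e,\lambda}\|\,d\lambda\,de+\int_{B_{3\ell}}\Bigl(V^*+\frac1\ell\Bigr)u^2 .
\end{equation}
In particular, $|\mathcal B_\varepsilon|\le C_\varepsilon E$.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the set of points at distance at most $1$ from $\mathcal B'_\varepsilon$. There is $R=R(N,p,\Lambda,\varepsilon)$ such that $\vartheta_R(u,x)\ge1/R$ on $\mathcal A$. Otherwise, translating and using \eqref{apriori}, we would get a sequence that contradicts Lemma~\ref{lem-rigid}. Integration over $x\in B_{2\ell}$ gives, for $\ell\ge R$,
\[
|\mathcal A\cap B_{2\ell}|\le R\,|B_R|\,K_\ell .
\]

It remains to measure $\mathcal C_\varepsilon$. Let $0\le\chi\le1$ equal $1$ on $B_\ell$ and vanish outside $B_{2\ell}$, with $|\nabla\chi|\le1/\ell$. Put
\[
\psi=\chi\,\min\{1,\dist(\cdot,\R^N\setminus\mathcal C_\varepsilon)\}.
\]
Since $\partial\mathcal C_\varepsilon\subset\mathcal B'_\varepsilon$, we have $\psi=1$ on $(\mathcal C_\varepsilon\setminus\mathcal A)\cap B_\ell$, and $|\nabla\psi|\le1/\ell$ almost everywhere outside $\mathcal A$. Apply \eqref{flux2} to the restriction of $\psi$ to each hyperplane that meets $B_{2\ell}$, and integrate in $(e,\lambda)$. We obtain
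\[
G(1)\,|(\mathcal C_\varepsilon\setminus\mathcal A)\cap B_\ell|\le\int_{\R^N}\psi T\le CK_\ell+C|\mathcal A\cap B_{2\ell}| .
\]
This proves \eqref{badloc}. The last assertion follows from \eqref{total} as $\ell\to\infty$.
\end{proof}

\section{The decomposition of the solutions}

Let $L$ be a large number, to be fixed in Proposition~\ref{prop-dec}. Until then, constants do not depend on $L$, and $o(1)$ tends to zero as $L\to\infty$, uniformly in $u$ and $V$.

Fix a radial nonincreasing function $0\ne\zeta\in C_c^\infty(B_1)$. The only critical point of $U*\zeta$ is its maximum at $0$. The set
\[
X=\bigl\{x:\ \nabla(u*\zeta)(x)=0,\ \ |u-U_x|\le1/L\text{ in }B_L(x)\bigr\}
\]
is bounded. Let $\{x_1,\dots,x_k\}$ be a maximal subset of $X$ with mutual distances at least $L$. Write
\[
U_j=U_{x_j},\quad \sigma=\sum_jU_j,\quad\phi=u-\sigma,\quad q_j=\sum_{i\ne j}U(x_i-x_j),\quad Q=\sum_jq_j .
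\]
Let $\Omega_j$ be the set of points for which $x_j$ is a nearest centre. Then $\sigma\le C$, and $\sigma=U_j+o(1)$ in $\Omega_j$.

\begin{lemma}\label{lem-small}
There is $\varepsilon=\varepsilon(L)$ such that $|\phi|\le o(1)$ in $\mathcal R_\varepsilon$.
\end{lemma}

\begin{proof}
The assertion is clear at points within distance $L$ of a centre. Let $y\in\mathcal R_\varepsilon$ be at distance at least $L$ from all centres. Then $\sigma(y)=o(1)$. Choose $\xi$ with $|u-U_\xi|<\varepsilon$ in $B_{1/\varepsilon}(y)$, where $\varepsilon\le1/(3L)$. It suffices to show that $|y-\xi|\ge L/4$.

Suppose not. If $\varepsilon$ is small in terms of $L$, then $u*\zeta$ has a local maximum $x$ so close to $\xi$ that $x\in X$. By maximality, $|x_j-x|<L$ for some $j$. Then
\[
U(x_j-\xi)\ge u(x_j)-\varepsilon\ge U(0)-2/L .
\]
Hence $|x_j-\xi|<1$ and $|y-x_j|<L$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-int}
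Let $|Y(y)|\le C(1+|y|)U(y)$, and put $Y_j=Y(\cdot-x_j)$. Then
\[
\int_{\R^N}\Bigl(\sigma^{p+1}-\sum_jU_j^{p+1}\Bigr)+\Bigl\|\sigma^p-\sum_jU_j^p\Bigr\|_{L^2}^2+\Bigl\|\sum_j(\sigma^{p-1}-U_j^{p-1})Y_j\Bigr\|^2_{L^2}\le CQ .
\]
Moreover, $\mathcal N=u^p-\sigma^p-p\sigma^{p-1}\phi$ satisfies $|\mathcal N|\sum_j|Y_j|\le C\phi^2$.
\end{lemma}

\begin{proof}
We work in $\Omega_j$. Put $s_j=\sigma-U_j$, and let $\Pi$ denote any factor bounded by $C(1+|y-x_j|)^C$. The centres are $1$-separated, and none is closer to $y$ than $x_j$. Summing over unit shells about $y$ and using \eqref{decay}, we get
\[
\sum_i(1+|y-x_i|)^2U_i\le\Pi U_j .
\]
Also, \eqref{decay} gives $U_iU_j\le CU(x_i-x_j)$, so $U_js_j\le Cq_j$. As $p>1$,
\begin{equation}\label{cell}
\int_{\Omega_j}\Pi\,U_j^ps_j\le Cq_j .
\end{equation}

Each of the three integrands is at most $\Pi U_j^ps_j$. For the first, use $\sigma^{p+1}-U_j^{p+1}\le(p+1)\sigma^ps_j$. For the second, and for the term $i=j$ of the third, use $s_j\le\Pi U_j$ and
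\[
(\sigma^{p-1}-U_j^{p-1})U_j\le\sigma^p-U_j^p\le\Pi U_j^{p-1}s_j .
\]
For the terms $i\ne j$, the Cauchy--Schwarz inequality gives $\sum_{i\ne j}|Y_i|\le\Pi(U_js_j)^{1/2}$. Now \eqref{cell} proves the first assertion.

If $p\ge2$, then $|\mathcal N|\le C\phi^2$ and $\sum_i|Y_i|\le C$. If $p<2$, then $0\le(1+t)^p-1-pt\le Ct^2$ for all $t\ge-1$. Hence $|\mathcal N|\le C\sigma^{p-2}\phi^2$, while $\sigma^{p-2}\sum_i|Y_i|\le\Pi U_j^{p-1}\le C$.
\end{proof}

\begin{proposition}\label{prop-dec}
One can fix $L$ and $\varepsilon$, depending only on $N,p,\Lambda$, so that
\[
\mathcal D(u)\le CF,\qquad F:=|\mathcal B_\varepsilon|+E_0+\sum_j\int_{\R^N}|V-1|e^{-|y-x_j|/2} .
\]
\end{proposition}

\begin{proof}
Take $\varepsilon$ from Lemma~\ref{lem-small}. Let $\mathcal L=-\Delta+1-p\sigma^{p-1}$ and $\mathcal L_j=-\Delta+1-pU_j^{p-1}$. Then
\begin{equation}\label{eqphi}
\mathcal L\phi=(1-V)u+\Bigl(\sigma^p-\sum_jU_j^p\Bigr)+\mathcal N .
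\end{equation}

\emph{Step 1. The remainder.} Put $\zeta_j=\zeta(\cdot-x_j)$. The matrix $\int\partial_lU\,\partial_m\zeta$ is a positive multiple of the identity. By the non-degeneracy of $U$,
\[
\|f\|_{H^1}\le C\|\mathcal L_jf\|_{L^2}+C\Bigl|\int f\nabla\zeta_j\Bigr|,\qquad f\in H^2(\R^N).
\]
Take cut-off functions $\chi_j$, equal to $1$ on $B_{L/4}(x_j)$ and supported in $B_{L/2}(x_j)$, whose first and second derivatives are $O(1/L)$. Let $\chi_0=1-\sum_j\chi_j$.

Apply the last inequality to $\chi_j\phi$, and apply $\|f\|_{H^1}\le\|(-\Delta+1)f\|_{L^2}$ to $\chi_0\phi$. On each support, the operator used differs from $\mathcal L$ by a potential of size $o(1)$. Squaring and summing, we get
\[
\|\phi\|_{H^1}^2\le C\|\mathcal L\phi\|_{L^2}^2+C\sum_j\Bigl|\int\phi\nabla\zeta_j\Bigr|^2+o(1)\|\phi\|_{H^1}^2 .
\]
Since $\int u\nabla\zeta_j=\int U_j\nabla\zeta_j=0$, the sum is at most $C\sum_jq_j^2\le CQ$. We have $|\mathcal N|\le C|\phi|^{\min(p,2)}$, so Lemma~\ref{lem-small} gives
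\[
\|\mathcal N\|^2_{L^2}\le o(1)\|\phi\|_{L^2}^2+C|\mathcal B_\varepsilon| .
\]
With \eqref{eqphi} and Lemma~\ref{lem-int}, we conclude that for large $L$,
\begin{equation}\label{phi}
\|\phi\|_{H^1}^2\le C(Q+F).
\end{equation}

\emph{Step 2. The linear terms.} Let $Y=U$ or $Y=\frac2{p-1}U+y\cdot\nabla U$. Then $\mathcal L_jY_j=(1-p)U_j^p$ or $\mathcal L_jY_j=-2U_j$, respectively. We have
\[
\sum_j\int\phi\,\mathcal L_jY_j=\int\Bigl(\sum_jY_j\Bigr)\mathcal L\phi+p\int\phi\sum_j(\sigma^{p-1}-U_j^{p-1})Y_j .
\]
Insert \eqref{eqphi}. The term $(1-V)u$ contributes $O(F)$. The second term contributes $O(Q)$, by \eqref{cell}. By Lemma~\ref{lem-int}, the term $\mathcal N$ and the last integral contribute $O(Q+\|\phi\|_{L^2}^2)$. Hence
\begin{equation}\label{lin}
\Bigl|\int\sigma\phi\Bigr|+\Bigl|\int\phi\sum_jU_j^p\Bigr|\le C(Q+F).
\end{equation}

\emph{Step 3. The interaction.} Let $D=\sum_{i\ne j}\int U_iU_j$. Taylor's formula, Lemma~\ref{lem-int}, \eqref{phi} and \eqref{lin} give
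\begin{equation}\label{exp}
\int u^2=k\int U^2+D+O(Q+F),\qquad \int u^{p+1}=k\int U^{p+1}+O(Q+F).
\end{equation}
Put $\kappa=\frac N{p+1}-\frac{N-2}2$. Testing \eqref{eq} with $u$, we find
\[
\int T=\int u^2-\kappa\int u^{p+1}+\frac{N-2}2\int(1-V)u^2 .
\]
For $U$, the same identity and the Pohozaev identity give $\int U^2=\kappa\int U^{p+1}$. So \eqref{poho} and \eqref{exp} yield
\begin{equation}\label{D}
D\le C(Q+F).
\end{equation}

Let $d=|x_i-x_j|$. On the cylinder of radius $\sqrt d$ about the middle half of the segment from $x_i$ to $x_j$, we have $U_iU_j\ge c\,d^{1-N}e^{-d}$. Therefore
\[
D\ge c\sum_{i\ne j}|x_i-x_j|\,U(x_i-x_j)\ge cLQ .
\]
Fix $L$ so large that the term $CQ$ in \eqref{D} can be absorbed. Then $D+Q\le CF$. The result follows from \eqref{phi}, \eqref{exp} and $I(u)=(\frac12-\frac1{p+1})\int u^{p+1}$.
\end{proof}

From now on $L$ is fixed, and with it the choice of the points $x_j$.

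\begin{proof}[Proof of Theorem~\ref{th1}]
We must show that $F\le CE$. We know that $E_0\le E$, and Proposition~\ref{prop-bad} gives $|\mathcal B_\varepsilon|\le CE$. For $x\in B_1(x_j)$, polar coordinates about $x$ give
\[
\int_{\R^N}|V-1|e^{-|y-x_j|/2}\,dy\le CV^*(x).
\]
The balls $B_1(x_j)$ are disjoint, and $u\ge c$ on them. Averaging over $x$ and summing over $j$ bounds the last term of $F$ by $C\int V^*u^2$.
\end{proof}

\section{The structure near infinity}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $\nabla V\in L^1$. We first bound the mass of a single measure $\nu_{e,\lambda}$. Multiplying \eqref{eq} by $\partial_eu$ and integrating over either side of $H$ gives
\[
\int_H\Bigl(T_e+\frac12(V-1)u^2\Bigr)=-\frac12\int_\Sigma u^2\partial_eV=\frac12\int_{\R^N\setminus\Sigma}u^2\partial_eV .
\]
Moreover $\overline V(r,z)-V(0,z)\le\int_{-r}^r|\nabla V(s,z)|\,ds$. So \eqref{flux} with $\psi=1$ yields
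\begin{equation}\label{single}
\|\nu_{e,\lambda}\|\le\frac12\int_{\Sigma'}|\nabla V|u^2+\frac12\int_{\R^N}|\nabla V(s,z)|\,M(|s|,z)^2\le C\|\nabla V\|_{L^1},
\end{equation}
where $\Sigma'$ is either of the two half-spaces. We now prove (i), allowing constants to depend on $V$.

\emph{Step 1. The solutions have density zero.} By \eqref{single} and $V^*\to0$, the quantity in \eqref{badloc} satisfies $K_\ell\le C\ell+o(\ell^N)=o(\ell^N)$, uniformly in $u$. If $x\in\mathcal R_\varepsilon$, the mean of $u^2$ over $B_{1/\varepsilon}(x)$ is at most $C\varepsilon^2$. Integrating this mean over $x\in B_\ell$, we get for large $\ell$
\[
\int_{B_{\ell/2}}u^2\le C\varepsilon^2\ell^N+C_\varepsilon K_\ell .
\]
Since $\varepsilon$ is arbitrary,
\begin{equation}\label{density}
\lim_{\ell\to\infty}\ \sup_u\ \ell^{-N}\int_{B_\ell}u^2=0,
\end{equation}
where the supremum is over all solutions.

\emph{Step 2. Most distant hyperplanes carry little mass.} Put
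\[
m_\ell(y,e)=\min_{0\le s\le\ell}u(y+se).
\]
In polar coordinates about $y$,
\[
\int_\Sp m_\ell(y,e)^2\,de\le C\ell^{-N}\int_{B_\ell(y)}u^2 .
\]
Let $\ell\ge\rho$ and $|\lambda|\ge\rho+\ell$. In \eqref{single} we can choose $\Sigma'$ disjoint from $B_\rho$. For $y=(s,z)\in B_\rho$ we have $|s|\ge\ell$, so $M(|s|,z)\le\max_\pm m_\ell(y,\pm e)$. For the remaining $\lambda$ we use the last bound in \eqref{single}. Consequently, for all $x\in\R^N$ and $t\in\R$,
\[
\int_\Sp\|\nu_{e,\,x\cdot e+t}\|\,de\le C\bigl|\{e:|x\cdot e+t|<\rho+\ell\}\bigr|+C\int_{|y|>\rho}|\nabla V|+\frac C{\ell^N}\int_{B_{2\ell}}u^2 .
\]
Let $|x|\to\infty$ with $t$ bounded, then $\ell\to\infty$, and then $\rho\to\infty$. By \eqref{density} and $V\to1$,
\begin{equation}\label{theta}
\lim_{|x|\to\infty}\ \sup_u\ \vartheta_R(u,x)=0\quad\text{for every }R .
\end{equation}

\emph{Step 3. The constant profile does not occur.} By \eqref{theta} and Lemma~\ref{lem-rigid}, for every small $\varepsilon$ there is $R_\varepsilon$ with $\mathcal B'_\varepsilon\subset B_{R_\varepsilon}$ for all solutions. The connected set $\R^N\setminus B_{R_\varepsilon}$ is then covered by the disjoint open sets $\mathcal R_\varepsilon$ and $\mathcal C_\varepsilon$. It meets $\mathcal R_\varepsilon$, because $u\to0$ at infinity. Hence
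\begin{equation}\label{inball}
\mathcal B_\varepsilon\subset B_{R_\varepsilon}\quad\text{for all solutions.}
\end{equation}

\emph{Step 4.} Take any solutions $u_n$ and points $|y_n|\to\infty$, and translate $y_n$ to the origin. By \eqref{inball}, a subsequence converges in $C^1_{\rm loc}$ to $0$ or to some $U_\xi$.

In the first case all centres go to infinity, since $u_n\ge U(0)-1/L$ at a centre. In the second case, $u_n*\zeta$ has a local maximum tending to $\xi$, which belongs to $X$ for large $n$. So some centre stays bounded. Every bounded sequence of centres converges to $\xi$, the only critical point of $U_\xi*\zeta$. As the centres are $L$-separated, exactly one converges to $\xi$ and the others go to infinity.

In both cases $\phi_n\to0$ locally uniformly, and no two centres stay bounded. If \eqref{unif} failed for every $R$, we could choose $u_n$ and $y_n$ violating one of these two properties. This proves (i).

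For (ii), let $\|V_n-1\|_{L^\infty}+\|\nabla V_n\|_{L^1}\to0$, and let $u_n$ be solutions for $V_n$. By \eqref{single}, $\sup_x\vartheta_R(u_n,x)\to0$ for every $R$. As in Step~3, $\mathcal B_\varepsilon$ is empty for large $n$. Step~4 then applies to arbitrary points $y_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
A line through $y$ at angle $\theta$ to $y$ has distance $|y|\sin\theta$ from the origin. Thus
\begin{equation}\label{Vstar}
V^*(y)\le C\int_0^{\pi/2}\sup_{|x|\ge|y|\sin\theta}|V(x)-1|\ \sin^{N-2}\theta\,d\theta .
\end{equation}
Under \eqref{H}, the weight in \eqref{main} is therefore bounded and tends to zero at infinity. Since $u\le C$ and $\int u^2\le CI(u)$, Theorem~\ref{th1} gives
\[
\mathcal D(u)\le C_\delta+\delta I(u)\quad\text{for every }\delta>0 .
\]
As $|I(u)-kA|\le\mathcal D(u)$, this proves the first assertion. It also gives $\int u^2\le C(1+k)$.

For the second assertion take $V_1=V$, and put $\mu=\max(1-\alpha/N,0)$. Splitting at $|y|=(1+k)^{1/N}$, and using that the centres are separated, we get for $\alpha\ne N$
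\[
\int_{\R^N}(1+|y|)^{-\alpha}u^2+\sum_j(1+|x_j|)^{-\alpha}\le C(1+k)^\mu .
\]
If $\alpha<N-1$, then \eqref{Vstar} gives $V^*\le C(1+|y|)^{-\alpha}$, and Theorem~\ref{th1} gives the result. If $\alpha>N-1$, then $\nabla V\in L^1$ and \eqref{inball} gives $|\mathcal B_\varepsilon|\le C$. Hence $F\le C(1+k)^\mu$, and Proposition~\ref{prop-dec} gives the result.
\end{proof}

\section{Existence of layered solutions}

We use the radial layers of Ambrosetti, Malchiodi and Ni \cite{AMN}. A fixed point argument lets one potential carry infinitely many of them.

\begin{proof}[Proof of Theorem~\ref{th4}]
Choose $b\in C_c^\infty(-1,1)$ with $bw'\ge0$ and $\int bww'=\int(w')^2$. Let $\chi$ be a smooth cut-off function, with $\chi=0$ on $[0,\frac14]$ and $\chi=1$ on $[\frac12,\infty)$. With $r=|y|$ and $R_n=2^n$, put
\[
b_n=b(r-R_n),\qquad w_n=\chi(r/R_n)\,w(r-R_n),\qquad V_t=1+\sum_{n\ge n_0}\frac{t_n}{R_n}b_n .
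\]
Here $n_0$ is large and $t$ belongs to $\mathcal K=\prod_{n\ge n_0}[0,N]$. Every $V_t$ has the stated decay and integrability. The map $t\mapsto V_t$ is continuous from the product topology to $L^\infty$.

Let $C_0$ be the space of continuous radial functions that vanish at infinity. We claim that for large $n$ and $f\in C_0$, the problem
\[
-\Delta\varphi+\varphi-pw_n^{p-1}\varphi=f+\Gamma b_n,\qquad\int_0^\infty\varphi\,b_n\,dr=0
\]
has a unique solution $(\varphi,\Gamma)\in C_0\times\R$, with $\|\varphi\|_\infty+|\Gamma|\le C\|f\|_\infty$. By the Fredholm alternative it suffices to prove the estimate.

Suppose that $\|\varphi_n\|_\infty+|\Gamma_n|=1$ and $\|f_n\|_\infty\to0$ along a sequence $n\to\infty$. A subsequence of $\varphi_n(R_n+\cdot)$ converges locally to a bounded solution of
\[
-\varphi''+\varphi-pw^{p-1}\varphi=\Gamma b,\qquad\int\varphi b=0 .
\]
Testing with $w'$ gives $\Gamma=0$. Then $\varphi$ is a multiple of $w'$, and so $\varphi=0$. Away from the layer we have $pw_n^{p-1}\le\frac12$. The maximum principle now gives $\|\varphi_n\|_\infty\to0$, a contradiction.

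We have $\|-\Delta w_n+V_tw_n-w_n^p\|_\infty\le C/R_n$ and $\|V_t-1\|_\infty\le C2^{-n_0}$. The contraction principle therefore gives $\varphi_n\in C_0$ and $\Gamma_n\in\R$, continuous in $t$, such that $\|\varphi_n\|_\infty\le C/R_n$ and $u_n=w_n+\varphi_n$ solves
\[
-u_n''-\frac{N-1}ru_n'+V_tu_n-(u_n)_+^p=\Gamma_n(t)\,b_n .
\]
Multiply by $\chi(r/R_n)w'(r-R_n)$ and integrate in $dr$. Since $w'$ solves the linearized equation on the line, the terms containing $\varphi_n$ are $O(R_n^{-\min(p,2)})$. We obtain
\[
g_n(t):=R_n\Gamma_n(t)\,\frac{\int bw'}{\int(w')^2}=t_n-(N-1)+o(1)
\]
as $n\to\infty$, uniformly in $t$. For large $n_0$, the map $t\mapsto(t_n-g_n(t))_n$ is thus a continuous map of $\mathcal K$ into itself. By the Schauder--Tychonoff theorem it has a fixed point, at which all $\Gamma_n$ vanish. Let $V$ be the corresponding potential.

By the maximum principle, $u_n$ is positive and decays exponentially away from $\{r=R_n\}$, uniformly in $n$. So $u_n$ solves \eqref{eq} and $I(u_n)\asymp R_n^{N-1}$.

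Finally, consider any ball of radius $L/4$ centred on $\{r=R_n\}$. In it, $u_n$ is close to a planar layer, while $\sigma$ is close to a single translate of $U$ or to zero, because $L$ is large. Hence $u_n-\sigma$ is bounded away from zero in both $L^2$ and $L^\infty$ of each such ball. It follows that $\mathcal D(u_n)\ge cI(u_n)$, and that \eqref{unif} fails for small $\eta$, whatever the value of $R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMN} A. Ambrosetti, A. Malchiodi, W.-M. Ni, Singularly perturbed elliptic equations with symmetry: existence of solutions concentrating on spheres, I, \emph{Comm. Math. Phys.} 235 (2003), 427--466.

\bibitem{AW} W. Ao, J. Wei, Infinitely many positive solutions for nonlinear equations with non-symmetric potentials, \emph{Calc. Var. Partial Differential Equations} 51 (2014), 761--798.

\bibitem{BL} A. Bahri, P.-L. Lions, On the existence of a positive solution of semilinear elliptic equations in unbounded domains, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 14 (1997), 365--413.

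\bibitem{BC} V. Benci, G. Cerami, Positive solutions of some nonlinear elliptic problems in exterior domains, \emph{Arch. Rational Mech. Anal.} 99 (1987), 283--300.

\bibitem{B} F. Brock, Continuous rearrangement and symmetry of solutions of elliptic problems, \emph{Proc. Indian Acad. Sci. Math. Sci.} 110 (2000), 157--204.

\bibitem{CPS} G. Cerami, D. Passaseo, S. Solimini, Infinitely many positive solutions to some scalar field equations with nonsymmetric coefficients, \emph{Comm. Pure Appl. Math.} 66 (2013), 372--413.

\bibitem{CFL} H. Chen, Y.-L. Fan, X. Liao, Sharp stability of $\Delta u-u+|u|^{p-1}u$ near a finite sums of ground states, arXiv:2412.07530.

\bibitem{CCG} G. Ciraolo, M. Cozzi, M. Gatti, A quantitative study of radial symmetry for solutions to semilinear equations in $\R^n$, arXiv:2501.11595.

\bibitem{D} E. N. Dancer, New solutions of equations on $\R^n$, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 30 (2001), 535--563.

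\bibitem{DKPW} M. del Pino, M. Kowalczyk, F. Pacard, J. Wei, The Toda system and multiple-end solutions of autonomous planar elliptic problems, \emph{Adv. Math.} 224 (2010), 1462--1516.

\bibitem{DWY} M. del Pino, J. Wei, W. Yao, Infinitely many positive solutions of nonlinear Schr\"odinger equations with non-symmetric potentials, arXiv:1309.7196.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$, in \emph{Mathematical Analysis and Applications, Part A}, Academic Press, 1981, 369--402.

\bibitem{GS} B. Gidas, J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, \emph{Comm. Pure Appl. Math.} 34 (1981), 525--598.

\bibitem{G} C. Gui, Hamiltonian identities for elliptic partial differential equations, \emph{J. Funct. Anal.} 254 (2008), 904--933.

\bibitem{GMPY} Y. Guo, M. Musso, S. Peng, S. Yan, Non-degeneracy and existence of new solutions for the Schr\"odinger equations, arXiv preprint, June 2021.

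\bibitem{HLWW} R. He, X. Liu, Q. Wang, Y. Wu, Infinitely many nonradial positive solutions for two-coupled nonlinear Schr\"odinger equations in $\R^N$ without symmetry, arXiv:2611.07359.

\bibitem{K} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, \emph{Arch. Rational Mech. Anal.} 105 (1989), 243--266.

\bibitem{LL} X. Liao, J. Lv, From nonlinear Schr\"odinger equation to interacting particle system: $1<p<2$, arXiv:2510.23128.

\bibitem{L} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 109--145 and 223--283.

\bibitem{M} A. Malchiodi, Some new entire solutions of semilinear elliptic equations on $\R^n$, \emph{Adv. Math.} 221 (2009), 1843--1909.

\bibitem{WY} J. Wei, S. Yan, Infinitely many positive solutions for the nonlinear Schr\"odinger equations in $\R^N$, \emph{Calc. Var. Partial Differential Equations} 37 (2010), 423--439.

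\bibitem{WYa} J. Wei, W. Yang, Classification of positive solutions of the planar cubic Schr\"odinger equation decaying in one direction, arXiv:2612.16302.

\bibitem{Y} H. Yang, Asymptotic behavior of solutions to the critical $p$-Laplace equation near isolated singularities, arXiv:2611.09440.

\bibitem{Z} X. Zhang, Infinitely many positive solutions of a nonlinear Schr\"odinger equation without symmetry, arXiv:2612.31024.

\end{thebibliography}

\end{document}
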